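# Compound vortices split: nonexistence and the sharp separation law in a two-component Ginzburg–Landau model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-component Ginzburg–Landau energy of Alama, Bronsard and Mironescu for all $0<\beta<1$, and answer three questions they left open. There is no locally minimizing entire solution of degree $[1,1]$. The core energies satisfy $Q_{[1,1]}=2Q_{[1,0]}$. In the disk with symmetric data, the zeros of the two components of a minimizer lie at distance $((1-\beta)/\beta)^{1/4}\varepsilon^{1/2}|\ln\varepsilon|^{1/4}+O(\varepsilon^{1/2})$. More generally, for simply connected domains and arbitrary positive degrees, we find the minimal energy up to an error $O(\varepsilon)$.

## 1. Introduction

For $\Psi=(\psi_+,\psi_-):\Omega\subset\mathbb R^2\to\mathbb C^2$, let
$$E_\varepsilon(\Psi)=\int_\Omega \frac12|\nabla\Psi|^2+\frac{(|\Psi|^2-1)^2}{4\varepsilon^2}+\frac{\beta(|\psi_+|^2-|\psi_-|^2)^2}{4\varepsilon^2}.$$
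Following [3], an entire solution of the Euler–Lagrange system is *locally minimizing* if its potential energy is finite and it minimizes the energy on each bounded regular domain with respect to its own boundary values. It has a pair of degrees $[n,m]$ at infinity.

For $n,m\in\{0,1\}$, let $I_{[n,m]}(\varepsilon)$ be the minimum of $E_\varepsilon$ on the unit disk with boundary data $(e^{in\theta},e^{im\theta})/\sqrt2$. The core energies are
$$Q_{[n,m]}=\lim_{\varepsilon\to0}\Big(I_{[n,m]}(\varepsilon)-\frac\pi2(n+m)|\ln\varepsilon|\Big).$$

### Previous results

Alama and Bronsard [1] extended the Bethuel–Brezis–Hélein analysis [7] to $E_\varepsilon$. In their renormalized energy, vortices in different components do not interact. Locally minimizing solutions of degree $[1,0]$ were studied in [2].

Alama, Bronsard and Mironescu [3] classified the locally minimizing solutions of degree $[1,1]$ for $\beta\ge1$. For $0<\beta<1$ they proved the following.

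- The equivariant solution in the disk is not minimizing for small $\varepsilon$.
- A locally minimizing solution of degree $[1,1]$, *if one exists*, satisfies $\inf|\Psi|>0$ and $\int(|\psi_+|^2-|\psi_-|^2)^2\ge\pi$.
- Dirichlet minimizers satisfy $|\Psi_\varepsilon|\ge c>0$. This separates the zeros of the two components by a multiple of $\varepsilon$.

They asked whether such an entire solution exists, whether $Q_{[1,1]}<2Q_{[1,0]}$, and at what rate the two zeros in the disk coalesce.

Later work treats the stability [4] and nondegeneracy [10] of equivariant solutions. The recent uniqueness and classification theorems [8, 12, 13] concern the one-component equation. Eto, Kasamatsu, Nitta, Takeuchi and Tsubota [11] used a product ansatz to predict a repulsion proportional to $(\ln d)/d^2$ between vortices at large distance $d$, and checked it numerically. That computation does not exclude binding at short distance. To my knowledge, the three questions have remained open.

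### New results

Throughout, $0<\beta<1$ is fixed.

**Theorem 1.**

(i) There is no locally minimizing solution with both degrees nonzero.

(ii) Up to exchanging components, every nonconstant locally minimizing solution has degree $[\pm1,0]$ and satisfies $|\psi_+|\le1/\sqrt2\le|\psi_-|$. The phase of $\psi_-$ is constant, and $\psi_+$ has exactly one zero, which is nondegenerate.

(iii) $I_{[1,1]}(\varepsilon)>2I_{[1,0]}(\varepsilon)$ for every $\varepsilon>0$, and $Q_{[1,1]}=2Q_{[1,0]}$.

Together with [3], this shows that a locally minimizing solution of degree $[1,1]$ exists if and only if $\beta\ge1$. We call the solutions in (ii) *half-vortices*. We neither prove nor use their radial symmetry.

Now let $\Omega$ be smooth, bounded and simply connected. Let $g_+,g_-\in C^\infty(\partial\Omega;S^1)$ have degrees $n,m\ge1$; negative degrees reduce to this case by conjugation. Write $\Omega^{(n)}$ for the set of $n$-tuples of distinct points of $\Omega$. Let $W_\pm$ be the classical renormalized energies for $g_\pm$, recalled in (2.4). On $\Omega^{(n)}\times\Omega^{(m)}$ define
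$$\mathcal W_\varepsilon(a,b)=\frac12W_+(a)+\frac12W_-(b)+\frac{\pi(1-\beta)}{4\beta}\,\varepsilon^2|\ln\varepsilon|\sum_{i,j}\frac1{|a_i-b_j|^2}.$$

**Theorem 2.** Let $\Psi_\varepsilon$ be any minimizer of $E_\varepsilon$ with boundary data $(g_+,g_-)/\sqrt2$. For small $\varepsilon$, its components have exactly $n$ zeros $a_i^\varepsilon$ and $m$ zeros $b_j^\varepsilon$, respectively, and
$$E_\varepsilon(\Psi_\varepsilon)=(n+m)\Big(\frac\pi2|\ln\varepsilon|+Q_{[1,0]}\Big)+\min\mathcal W_\varepsilon+O(\varepsilon),\tag{1.1}$$
$$\mathcal W_\varepsilon(a^\varepsilon,b^\varepsilon)\le\min\mathcal W_\varepsilon+C\varepsilon,\tag{1.2}$$
$$\min_{i,j}|a_i^\varepsilon-b_j^\varepsilon|\ge c\,\varepsilon^{1/2}|\ln\varepsilon|^{1/4}.\tag{1.3}$$
Moreover, $\max(|\psi_+|,|\psi_-|)\ge1/\sqrt2-o(1)$ uniformly in $\Omega$.

The rate in (1.3) is attained in the disk.

**Theorem 3.** Let $\Omega$ be the unit disk, let $g_\pm=e^{i\theta}$, and set
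$$\ell_\varepsilon=\Big(\frac{1-\beta}{\beta}\Big)^{1/4}\varepsilon^{1/2}|\ln\varepsilon|^{1/4}.$$
The zeros $a^\varepsilon,b^\varepsilon$ of the components of any minimizer satisfy
$$|a^\varepsilon-b^\varepsilon|=\ell_\varepsilon+O(\varepsilon^{1/2}),\qquad |a^\varepsilon+b^\varepsilon|=O(\varepsilon^{1/2}).$$
Furthermore,
$$I_{[1,1]}(\varepsilon)=\pi|\ln\varepsilon|+2Q_{[1,0]}+\frac\pi2\sqrt{\frac{1-\beta}\beta}\;\varepsilon\sqrt{|\ln\varepsilon|}+O(\varepsilon).$$

The main tool is an exact identity, Lemma 3.1. It writes the energy of any map as the sum of the energies of two maps, each carrying the vortices of only one component, plus a nonnegative remainder. Positivity of the remainder gives nonexistence. Its size gives the repulsion, with the coefficient predicted in [11].

## 2. Normalization and quoted results

Set $\Phi=(u,v)=\sqrt2\,\Psi$, $p=1-|u|^2$, $q=1-|v|^2$, and
$$\gamma=\frac{1-\beta}{1+\beta}\in(0,1),\qquad \kappa=\frac{\gamma}{1-\gamma^2},\qquad \delta^2=\frac{2\varepsilon^2}{1+\beta},\qquad L=|\ln\delta|.$$
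Then $\kappa\delta^2=(1-\beta)\varepsilon^2/(2\beta)$ and $2E_\varepsilon(\Psi)=F_\delta(\Phi;\Omega)$, where
$$F_\delta(\Phi;A)=\int_A\frac12|\nabla\Phi|^2+\frac{P(p,q)}{\delta^2},\qquad P(p,q)=\frac14(p^2+q^2+2\gamma pq).$$
The Euler–Lagrange system is
$$-\delta^2\Delta u=(p+\gamma q)u,\qquad-\delta^2\Delta v=(q+\gamma p)v.\tag{2.1}$$
Its solutions are real analytic. With $j(w)=\operatorname{Im}(\bar w\nabla w)$, they satisfy $\operatorname{div}j(u)=\operatorname{div}j(v)=0$.

For entire solutions we take $\delta=1$. Let $J_{nm}(R)$ be the minimum of $F_1(\cdot\,;B_R)$ with data $(e^{in\theta},e^{im\theta})$. Besides standard elliptic theory, we use the following results.

**(K1)** ([2]; see [3, §3].) If $(u,v)$ is an entire solution with finite potential energy, then $u=|u|e^{i(n\theta+h)}$ for large $r=|x|$, with $1-|u|=O(r^{-2})$ and $\nabla h\in L^2$. The same holds for $v$, with degree $m$.

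**(K2)** ([3, Propositions 3.2, 3.3 and Lemma 3.4].) If $\Phi$ is locally minimizing, then $|n|,|m|\le1$. After conjugating components and multiplying them by unimodular constants, we have $n,m\in\{0,1\}$ and the following. For large $R$ there is a map $\Phi_R$, equal to $\Phi$ on $B_{R/2}$ and to $(e^{in\theta},e^{im\theta})$ on $\partial B_R$. Both $F_1(\Phi;B_R)$ and $F_1(\Phi_R;B_R)$ equal $J_{nm}(R)+o(1)$ as $R\to\infty$.

**(K3)** ([1]; see [3, §2].) The core energies are finite, and $Q_{[1,1]}\le2Q_{[1,0]}$.

Put $Q=\lim_{R\to\infty}(J_{10}(R)-\pi\ln R)$. Extending maps by $(e^{i\theta},1)$ shows that $J_{10}(R)-\pi\ln R$ is nonincreasing. By this and scaling, for all $R>0$ and small $\varepsilon$,
$$J_{10}(R)\ge\pi\ln R+Q,\qquad \pi L+Q=\pi|\ln\varepsilon|+2Q_{[1,0]}.\tag{2.2}$$

**(K4)** ([7, 14].) Let $G_t(w)=\int_\Omega\frac12|\nabla w|^2+\frac1{4t^2}(1-|w|^2)^2$. For smooth $S^1$-valued data $g$ of degree $n\ge1$,
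$$\min_{w|_{\partial\Omega}=g}G_t(w)=\pi n|\ln t|+O(1)\qquad(t\to0).\tag{2.3}$$

**(K5)** ([7, Chapters I and VIII].) For $a\in\Omega^{(n)}$, the canonical harmonic map is $u_a=e^{iH}\prod_i(x-a_i)/|x-a_i|$, where $H$ is harmonic and $u_a=g_+$ on $\partial\Omega$. The field $j_a=j(u_a)$ is divergence free in $\Omega$. Near $a_i$ write $u_a=e^{i(\theta_i+H_i)}$, with $\theta_i$ the polar angle about $a_i$ and $H_i$ harmonic. Whenever the disks $B(a_i,s)$ are disjoint and lie in $\Omega$,
$$W_+(a)=\frac12\int_{\Omega\setminus\bigcup B(a_i,s)}|j_a|^2+\frac12\sum_i\int_{B(a_i,s)}|\nabla H_i|^2+\pi n\ln s.\tag{2.4}$$
(The right side is independent of $s$, and $s\to0$ gives the usual definition.) The function $W_+$ is smooth and has compact sublevel sets in $\Omega^{(n)}$. For the disk with data $e^{i\theta}$, it equals $-\pi\ln(1-|a|^2)$. We define $v_b$, $j_b$ and $W_-(b)$ from $g_-$ in the same way.

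We also need the following bound, uniform over all $a\in\Omega^{(n)}$:
$$|j_a(x)|\le C\sum_i|x-a_i|^{-1}.\tag{2.5}$$
To prove it, let $z$ be a Riemann map of $\Omega$ onto the disk, $z_i=z(a_i)$, and $w=\prod_i(z-z_i)(1-\bar z_iz)$. On $\partial\Omega$ we have $w/|w|=z^n$. Hence $u_a=e^{iH_0}w/|w|$, with $H_0$ independent of $a$. Now use $|1-\bar z_iz|\ge|z-z_i|\ge c|x-a_i|$.

## 3. The splitting identity

For $z\in\mathbb C$, put $z^\sharp=\max(1,|z|)$ and $z^\flat=z/z^\sharp$. For $\Phi=(u,v)$, define
$$\Phi'=(u^\flat,v^\sharp),\qquad\Phi''=(u^\sharp,v^\flat).$$
This is a variant of the familiar exchange of two functions for their maximum and minimum. Here the order is reversed in one component, and each phase stays with the minimum. Write $t^\pm=\max(\pm t,0)$.

**Lemma 3.1.** For every $H^1$ map $\Phi$ on a bounded domain $A$,
$$F_\delta(\Phi;A)=F_\delta(\Phi';A)+F_\delta(\Phi'';A)+\mathcal R(\Phi;A),$$
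where
$$\mathcal R(\Phi;A)=\frac12\int_A p^-|\nabla u^\flat|^2+q^-|\nabla v^\flat|^2+\frac{\gamma}{\delta^2}(p^+q^++p^-q^-)\ \ge0.$$

*Proof.* Where $|u|>1$, we have $|\nabla u|^2=|\nabla u^\sharp|^2+|u|^2|\nabla u^\flat|^2$. Almost everywhere on $\{|u|\le1\}$, we have $\nabla u^\sharp=0$ and $\nabla u^\flat=\nabla u$. Thus
$$|\nabla u|^2=|\nabla u^\sharp|^2+|\nabla u^\flat|^2+p^-|\nabla u^\flat|^2,$$
and likewise for $v$. Also $1-|u^\flat|^2=p^+$ and $1-(u^\sharp)^2=-p^-$. Finally,
$$P(p,q)=P(p^+,-q^-)+P(-p^-,q^+)+\frac\gamma2(p^+q^++p^-q^-).\qquad\square$$

**Lemma 3.2.** Let $\Phi$ solve (2.1) in a disk $B$ and be smooth up to $\partial B$. Suppose both components are nonzero on $\partial B$ and have nonzero degree there. Then $\mathcal R(\Phi;B)>0$.

*Proof.* Suppose $\mathcal R=0$. If $|u|>1$ somewhere, then $u^\flat$ is constant on an open set, and $j(u)=0$ there. Analyticity gives $j(u)\equiv0$, contradicting the degree assumption. So $p\ge0$, and similarly $q\ge0$. Then $pq\equiv0$, so by analyticity $p\equiv0$ or $q\equiv0$. This is impossible, because both components have zeros. $\square$

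**Proof of Theorem 1, except for the assertion about the zero.** If $\Phi$ has boundary data $(e^{i\theta},e^{i\theta})$, then $\Phi'$ and $\Phi''$ have data $(e^{i\theta},1)$ and $(1,e^{i\theta})$. Applying both lemmas to a minimizer gives $J_{11}(R)>2J_{10}(R)$. With (K3), this proves (iii). In particular, $J_{11}(R)-2J_{10}(R)\to0$.

Let $\Phi$ be locally minimizing, normalized as in (K2). If its degree is $[1,1]$, Lemma 3.1 applied to $\Phi_R$ gives
$$\mathcal R(\Phi;B_{R/2})\le F_1(\Phi_R;B_R)-2J_{10}(R)\longrightarrow0.$$
Thus $\mathcal R(\Phi;\mathbb R^2)=0$, contradicting Lemma 3.2. This proves (i).

If the degree is $[0,0]$, the energy vanishes by (K2), so $\Phi$ is constant. If the degree is $[1,0]$, Lemma 3.1 gives
$$F_1(\Phi'';B_{R/2})\le F_1(\Phi_R;B_R)-J_{10}(R)\longrightarrow0.$$
Hence $u^\sharp\equiv1$ and $v^\flat$ is a unimodular constant. That is, $|u|\le1\le|v|$ and $v$ has constant phase. $\square$

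## 4. An interior estimate, and the zero of a half-vortex

The next lemma is a version for (2.1) of estimates in [6].

**Lemma 4.1.** For each $\Lambda$ there are $\eta,C>0$ with the following property. Suppose $u=|u|e^{i\varphi}$ and $v=|v|e^{i\chi}$ solve (2.1) in $B(x,r)$, with
$$\delta\le\eta r,\qquad|p|+|q|\le\eta,\qquad\int_{B(x,r)}|\nabla\varphi|^2+|\nabla\chi|^2\le\Lambda.$$
Then, at $x$,
$$r|\nabla\varphi|+r^2|D^2\varphi|\le C,\qquad|\nabla|u||\le\frac{C\delta}{r^2},\qquad\big|p+\gamma q-\delta^2|\nabla\varphi|^2\big|\le\frac{C\delta^3}{r^3}.$$
The symmetric estimates hold for $v$.

*Proof.* Scale to $r=1$. Each estimate below holds on a slightly smaller ball than the preceding one. With $y=(1-|u|,1-|v|)$, the system becomes
$$\operatorname{div}(|u|^2\nabla\varphi)=\operatorname{div}(|v|^2\nabla\chi)=0,$$
$$-\Delta y+\delta^{-2}\big(Ay+O(|y|^2)\big)=S:=(|u||\nabla\varphi|^2,|v||\nabla\chi|^2),\qquad A=2\begin{pmatrix}1&\gamma\\\gamma&1\end{pmatrix}.$$
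For small $\eta$, Meyers' estimate bounds the phase gradients in $L^8$. So $S$ is bounded in $L^4$. Since $A$ has eigenvalues $2(1\pm\gamma)$, Kato's inequality gives
$$-\Delta|y|+(1-\gamma)\delta^{-2}|y|\le|S|.$$

For fixed $\mu>0$, the fundamental solution $k$ of $-\Delta+\mu\delta^{-2}$ is positive, with $\int k=\delta^2/\mu$ and $\int|x|k=C\delta^3$. Take $\mu=1-\gamma$ and extend $S$ by zero. Comparison gives $|y|\le k*|S|+Ce^{-c/\delta}$ in the interior.

Therefore $\|y\|_4\le C\delta^2$ and $\|\Delta y\|_4\le C$, so $y$ is bounded in $C^{1,1/2}$. Schauder estimates then bound $\nabla\varphi$ and $\nabla\chi$ in $C^{1,1/2}$, so $S$ is bounded in $C^1$. The comparison now gives $|y|\le C\delta^2$. Hence $|\Delta y|\le C$, and $|\nabla y|\le C\delta$ by interpolation.

Finally, $-\Delta y+\delta^{-2}Ay=S+O(\delta^2)$. Diagonalize $A$ and use the same comparison from both sides. Since $S$ is Lipschitz, we get $Ay=\delta^2S+O(\delta^3)$. This is the last assertion, because $Ay=(p+\gamma q,q+\gamma p)+O(\delta^4)$. $\square$

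Let $(U,V)$ be a half-vortex of degree $[1,0]$. By (K1), Lemma 4.1 applies on $B(x,|x|/2)$ for large $|x|$. It gives
$$|\nabla U(x)|\le C/|x|\tag{4.1}$$
and $|D^2h|\le C/|x|^2$, with $h$ as in (K1). Since $\nabla h\in L^2$, interpolation gives $|x||\nabla h|\to0$. So the phase of $U$ has positive angular derivative on every large circle $\partial B_R$.

**End of the proof of Theorem 1.** We adapt the nodal-line argument of Bauman, Carlson and Phillips [5]. Fix a large $R$, and for $\alpha\in\mathbb R$ write $e^{i\alpha}U=w+i\tilde w$. Each of the sets $\{w>0\}$ and $\{w<0\}$ meets $\partial B_R$ in a single arc.

Suppose a component of $\{w\ne0\}\cap\overline B_R$ misses $\partial B_R$. Changing the sign of $w$ on that component preserves the energy and the boundary values. The new map is a minimizer, hence analytic. It agrees with the old map on an open set but not everywhere, which is impossible. Therefore both sets $\{\pm w>0\}\cap\overline B_R$ are connected.

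Next suppose $w(x_0)=0$ and $\nabla w(x_0)=0$ for some $x_0\in B_R$. Since $-\Delta w=(p+\gamma q)w$, the leading Taylor term of $w$ at $x_0$ is a harmonic polynomial of degree at least two. So four short segments leave $x_0$ on which the signs of $w$ alternate. Join the two positive segments within $\{w>0\}$. This produces a Jordan curve separating the two negative segments, a contradiction. Thus, for every $\alpha$, $\nabla w\ne0$ wherever $w=0$.

At a point where $U\ne0$, choose $\alpha$ so that $w=0$. Then $j(U)=-\tilde w\nabla w\ne0$ there. At a zero $x_0$ of $U$, we have $\nabla w\neq0$ for all $\alpha$, so $DU(x_0)$ is invertible. Moreover,
$$j(U)=\det DU(x_0)\,(x-x_0)^\perp+O(|x-x_0|^2).$$
Thus the vector field $j(U)$ vanishes exactly at the zeros of $U$, and each has index $+1$. Its tangential component on $\partial B_R$ is positive, so its total index is $1$. Hence $U$ has exactly one zero. $\square$

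## 5. Structure of Dirichlet minimizers

Let $\Phi=(u,v)$ minimize $F_\delta(\cdot\,;\Omega)$ with data $(g_+,g_-)$, along an arbitrary sequence $\delta\to0$. We pass to subsequences freely. Constants may depend on the subsequence, but not on $\delta$. This suffices for Theorem 2: if one of its uniform bounds failed, the corresponding ratio would tend to infinity along some sequence.

**Proposition 5.1.** Along a subsequence, the following statements and their analogues for $v$ hold.

(a) The map $u$ has exactly $n$ zeros $a_i$, each of degree one, and $a$ stays in a compact subset of $\Omega^{(n)}$. If $b_j$ are the zeros of $v$, then $|a_i-b_j|/\delta\to\infty$. The maps $\Phi(a_i+\delta\,\cdot)$ converge in $C^1_{\rm loc}$ to half-vortices. Also $\max(|u|,|v|)\ge1-o(1)$ uniformly.

(b) Let $\varrho$ denote the distance to the set of all $a_i$ and $b_j$. Then
$$|p|\le1,\qquad|\nabla u|\le\frac C\delta,\qquad\|p\|_2+\int_\Omega\frac{|p|}{\varrho}\le C\delta.$$

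(c) There are a constant $K_0$ and a Lipschitz function $\omega_u$ on $\Omega$, vanishing on $\partial\Omega$, such that $|\nabla\omega_u|\le C/\delta$, $\|\nabla\omega_u\|_2\le C$, and
$$|u|\ge\tfrac12,\qquad u=|u|\,u_a\,e^{i\omega_u}\qquad\text{on }\Omega_*:=\Omega\setminus\textstyle\bigcup_iB(a_i,K_0\delta).$$

(d) For every compact $\Omega_0\subset\Omega$ there are $K,C$ such that, on $\Omega_0\cap\{\varrho\ge K\delta\}$,
$$|p|\le\frac{C\delta^2}{\varrho^2},\qquad|\omega_u|\le\frac{C\delta}\varrho,\qquad|\nabla\omega_u|+|\nabla|u||\le\frac{C\delta}{\varrho^2},\tag{5.1}$$
$$q=\frac{\delta^2}{1-\gamma^2}\big(|j_b|^2-\gamma|j_a|^2\big)+O\Big(\frac{\delta^3}{\varrho^3}\Big).\tag{5.2}$$

*Proof.* **Step 1: global bounds.** By (2.1), $\sigma=p+q$ satisfies
$$-\Delta\sigma+2(1+\gamma)\delta^{-2}\sigma=2|\nabla\Phi|^2+8\delta^{-2}P\ge0.\tag{5.3}$$
So $\sigma\ge0$, that is, $|u|^2+|v|^2\le2$. Elliptic estimates at scale $\delta$ give $|\nabla\Phi|\le C/\delta$.

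Since $4P\le(1+\gamma)(p^2+q^2)$, (2.3) gives $F_\delta(\Phi)\le\pi(n+m)L+C$. In the other direction we compare with a larger scale, as in [9]. With $t^2=2\delta^2/(1-\gamma)$,
$$F_\delta(\Phi)\ge G_t(u)+G_t(v)+\frac{1-\gamma}{8\delta^2}\int_\Omega(p^2+q^2).$$
By (2.3) again,
$$\|p\|_2+\|q\|_2\le C\delta,\qquad G_\delta(u)\le\pi nL+C.\tag{5.4}$$

**Step 2: blow-ups.** For any $x_\delta\in\Omega$, a subsequence of $\Phi(x_\delta+\delta\,\cdot)$ converges smoothly on compact sets. If $\operatorname{dist}(x_\delta,\partial\Omega)/\delta\to\infty$, the limit is locally minimizing. By Theorem 1, it is a half-vortex or a constant with $p=q=0$.

Otherwise the limit, still called $\Phi$, is a bounded solution on a half-plane $\Pi$, which we take to be $\{x_2>0\}$. It has $p,q\in L^2$ and a constant boundary value $\Phi_0\in S^1\times S^1$. We show that it is constant.

Let $\zeta_R$ be a standard cutoff between $B_R$ and $B_{2R}$. Testing (2.1) with $\zeta_R^2(\Phi-\Phi_0)$ gives
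$$F_1(\Phi;\Pi\cap B_R)\le C+C\int_{\Pi\cap B_{2R}}(|p|+|q|)=o(R),$$
because $p,q\in L^2$. The energy density $e$ satisfies $\partial_2e=\sum_k\partial_k\langle\partial_k\Phi,\partial_2\Phi\rangle$. Integrating this against $\zeta_R$ yields
$$\frac12\int_{\partial\Pi}\zeta_R|\partial_2\Phi|^2\le\frac CRF_1(\Phi;\Pi\cap B_{2R})\longrightarrow0.$$
Hence $\sigma=\partial_2\sigma=0$ on $\partial\Pi$. Hopf's lemma gives $\sigma\equiv0$, and then (5.3) shows that $\Phi$ is constant.

In every case the limit satisfies $\max(|u|,|v|)\ge1$. This proves the last assertion of (a).

**Step 3: the zeros.** Successively select sequences of points, at mutual distances $\gg\delta$, at which the blow-up is a half-vortex. Each half-vortex has a zero. By the gradient bound, each contributes at least a fixed positive amount to $\delta^{-2}\int(p^2+q^2)$. So the selection stops, by (5.4).

By Theorem 1(ii) and $C^1$ convergence, each selected core contains exactly one zero, of one component, with degree $\pm1$. The other component has modulus at least $1-o(1)$ there. Move each selected point to this zero, and let $\varrho$ be the distance to these points. Since no further point can be selected along any subsequence, Step 2 gives
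$$\lim_{K\to\infty}\ \limsup_{\delta\to0}\ \sup_{\varrho\ge K\delta}(|p|+|q|)=0.\tag{5.5}$$
In particular, there are no other zeros.

Let $a_1,\dots,a_N$ be the zeros of $u$. Their degrees sum to $n$, so $N\ge n$. Fix a large $M$. In each disk $B(a_i,M\delta)$, replace $u$ by the $1$-homogeneous extension of its boundary values. Call the result $u^M$.

For small $\delta$, (4.1) shows that the new map has $G_{M\delta}$-energy at most $C$ in each disk. By (K1), the old map has Dirichlet energy at least $\pi\ln M-C$ there. These constants do not depend on $M$. By (2.3) and (5.4),
$$\pi n(L-\ln M)-C\le G_{M\delta}(u^M)\le\pi nL-\pi N\ln M+C.$$
As $M$ is arbitrary, $N=n$, and all degrees are $+1$.

**Step 4: the phase.** Choose $K_0$ so that $|u|\ge1/2$ on $\Omega_*$. The map $u/(|u|u_a)$ has degree zero around each hole and equals $1$ on $\partial\Omega$. So it equals $e^{i\omega}$, with $\omega=0$ on $\partial\Omega$ and $|\nabla\omega|\le C/\delta$. Extend $\omega=\omega_u$ into the holes with a gradient bound of the same order.

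Put $f=j(u)-j_a-\nabla\omega$. Then
$$-\Delta\omega=\operatorname{div}f\ \text{ in }\Omega,\qquad f=-p(j_a+\nabla\omega)\ \text{ in }\Omega_*,\tag{5.6}$$
and $|f|\le C/|x-a_i|$ in the $i$th hole. Testing with $\omega$ gives
$$\int_{\Omega_*}|u|^2|\nabla\omega|^2\le C+\|pj_a\|_{L^2(\Omega_*)}\|\nabla\omega\|_2.$$
By (2.5) and (5.4), $\|pj_a\|_{L^2(\Omega_*)}\le C$. Thus $\|\nabla\omega\|_2\le C$, which proves (c).

Similarly, $\int_{\Omega_*}|p||j_a|^2\le C$ by Cauchy–Schwarz. Also $\int_{\Omega_*}j_a\cdot\nabla\omega=O(1)$, since the integral over $\Omega$ vanishes. Therefore
$$G_\delta(u)\ge\frac12\int_{\Omega_*}(1-p)\big(|j_a|^2+2j_a\cdot\nabla\omega\big)\ge\frac12\int_{\Omega_*}|j_a|^2-C.$$
By (2.5) and the maximum principle, $|\nabla H_i|\le C/\delta$ in the $i$th hole. So (2.4) gives $G_\delta(u)\ge\pi nL+W_+(a)-C$. Hence $W_+(a)\le C$, which completes (a).

**Step 5: pointwise estimates.** For $x\in\Omega_0$ with $\varrho(x)\ge K\delta$, apply Lemma 4.1 on $B(x,c\varrho(x))$, where $c\le1/2$ is small enough that the ball lies in $\Omega$. The hypotheses follow from (5.5), (2.5) and (c). We obtain the bounds on $p$ and $\nabla|u|$ in (5.1), and
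$$|f|\le C\delta^2/\varrho^3,\qquad|\operatorname{div}f|\le C\delta/\varrho^3.\tag{5.7}$$

Take $\Omega_0$ to contain a fixed neighborhood of the zeros. To bound $\int|p|/\varrho$, use $|p|\le1$ on $\{\varrho<K\delta\}$, the pointwise bound on the rest of $\Omega_0$, and (5.4) outside $\Omega_0$. This proves (b). It follows that
$$\|f\|_1\le C\delta+C\int_\Omega\frac{|p|}\varrho+\|p\|_2\|\nabla\omega\|_2\le C\delta.$$

The Dirichlet Green function $\Gamma$ of $\Omega$ satisfies $|\nabla\Gamma|\le C|x-y|^{-1}$ and $|\nabla_x\nabla_y\Gamma|\le C|x-y|^{-2}$. In the Green representation of $\omega$ from (5.6), split $f=\zeta f+(1-\zeta)f$. Here $\zeta$ is a cutoff around $x$ at scale $c\varrho(x)$.

By the $L^1$ bound, the far part contributes at most $C\delta/\varrho$ to $|\omega(x)|$ and $C\delta/\varrho^2$ to $|\nabla\omega(x)|$. The near part satisfies the same bounds, by (5.7) on a larger compact set. After enlarging $K$, this proves (5.1).

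Finally, Lemma 4.1 and (5.1) give
$$p+\gamma q=\delta^2|j_a|^2+O(\delta^3/\varrho^3),\qquad q+\gamma p=\delta^2|j_b|^2+O(\delta^3/\varrho^3).$$
Solving for $q$ gives (5.2). $\square$

Now pass to the limit in (5.1) and (5.2) in the blow-up at $a_1$, and adjust the constant phases. We obtain a half-vortex $(U,V)$, fixed from now on, with $|U|\le1\le V$. For large $r$ it satisfies $U=|U|e^{i(\theta+\omega_0)}$ and
$$r|\omega_0|+r^2\big(|\nabla\omega_0|+|\nabla|U||+|\nabla V|+(1-|U|)+(V-1)\big)\le C,\tag{5.8}$$
$$V^2-1=\kappa r^{-2}+O(r^{-3}).\tag{5.9}$$

## 6. The upper bound

We begin with two observations that are used for both bounds.

**Lemma 6.1.** Let $B$ be a disk with polar angle $\theta$ about its center. Let $H$ be harmonic in $B$, with $|\nabla H|\le C$. Suppose $w\in H^1(B;\mathbb C)$ satisfies
$$\|1-|w|^2\|_1+\|j(w)-\nabla\theta-\nabla h\|_1\le C\delta$$
for some Lipschitz $h$ vanishing on $\partial B$. Then
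$$\int_B|\nabla(we^{iH})|^2=\int_B|\nabla w|^2+\int_B|\nabla H|^2+O(\delta).$$

*Proof.* We have $|\nabla(we^{iH})|^2=|\nabla w|^2+2j(w)\cdot\nabla H+|w|^2|\nabla H|^2$. Both $\int_B\nabla\theta\cdot\nabla H$ and $\int_B\nabla h\cdot\nabla H$ vanish. $\square$

Second, let $a$ and $b$ range over compact subsets of $\Omega^{(n)}$ and $\Omega^{(m)}$. For each of the $n+m$ points $z$, let $d_z$ be its distance to the nearest point of the other family. All remaining points of that family are at distance at least $c$ from $z$. Hence, for $d=d_{a_i}$ and $r=|x-a_i|\le d/2$,
$$|j_b(x)|^2=d^{-2}+O(rd^{-3}+d^{-1}).\tag{6.1}$$
Also $\sum_zd_z^{-2}=2\sum_{i,j}|a_i-b_j|^{-2}+O(1)$ and $L=|\ln\varepsilon|+O(1)$. Therefore, if all $d_z\ge\sqrt\delta$,
$$2\mathcal W_\varepsilon(a,b)=W_+(a)+W_-(b)+\frac\pi2\kappa\delta^2L\sum_zd_z^{-2}+O(\delta).\tag{6.2}$$

**Proposition 6.2.** For small $\delta$,
$$2\min\mathcal W_\varepsilon\le\min W_++\min W_-+C\delta\sqrt L,\tag{6.3}$$
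$$\min F_\delta\le(n+m)(\pi L+Q)+2\min\mathcal W_\varepsilon+C\delta.\tag{6.4}$$

*Proof.* Take minimizers of $W_+$ and $W_-$, and translate the first configuration by a vector of length $\tau=(\delta^2L)^{1/4}$. By criticality, $W_+$ increases by $O(\tau^2)$. For small $\tau$, all distances between the two families are then at least $\tau$. This proves (6.3).

Let $(a,b)$ minimize $\mathcal W_\varepsilon$. By (6.3), $a$ and $b$ stay in fixed compact sets, and $d_z^2\ge c\delta\sqrt L$. Put $s=\sqrt\delta$ and $R=s/\delta$. For small $\delta$, the $n+m$ disks $B(z,s)$ are disjoint and $s\le d_z/2$.

*Truncating the half-vortex.* On $R/2\le r\le R$, multiply $1-|U|$, $V-1$ and $\omega_0$ by a cutoff. This gives a map $(U_R,V_R)$ that equals $(e^{i\theta},1)$ on $\partial B_R$ and satisfies (5.8) uniformly in $R$.

Any map satisfying (5.8) has energy density
$$\tfrac12r^{-2}+r^{-2}\partial_\theta\omega_0+O(r^{-4}),$$
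and the middle term integrates to zero on circles. By (K2), $F_1(U,V;B_t)-\pi\ln t\to Q$ as $t\to\infty$. Applying the density formula to $(U,V)$ outside $B_{R/2}$, and to $(U_R,V_R)$ on the annulus, gives
$$F_1(U_R,V_R;B_R)=\pi\ln R+Q+O(R^{-2}).\tag{6.5}$$
Here $R^{-2}=\delta$. By (5.9),
$$\int_{B_R}(V_R^2-1)=\pi\kappa L+O(1),\qquad\int_{B_R}r(V_R^2-1)\le CR.\tag{6.6}$$

*The competitor.* Outside the disks, use $(u_a,v_b)$. In $B=B(a_i,s)$, use $(we^{iH_i},\tilde Vv_b)$, where
$$(w,\tilde V)(x)=(U_R,V_R)\big((x-a_i)/\delta\big).$$
Use the symmetric definition in $B(b_j,s)$.

Lemma 6.1 applies to $w$. Indeed, take for $h$ the rescaled, truncated $\omega_0$, extended across the core $\{r\le K\delta\}$, where $r=|x-a_i|$. Then $j(w)-\nabla\theta-\nabla h$ is $O(1/r)$ in the core and $O(\delta^2/r^3)$ outside it. Also $\|1-|w|^2\|_1\le C\delta^2L$.

By (6.5), the energy of the competitor in $B$ is therefore
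$$\pi\ln\frac s\delta+Q+\frac12\int_B\big(|\nabla H_i|^2+|j_b|^2\big)+\frac12\int_B(\tilde V^2-1)|j_b|^2+O(\delta).$$
By (6.1) and (6.6), with $d=d_{a_i}\ge\sqrt\delta$,
$$\frac12\int_B(\tilde V^2-1)|j_b|^2=\frac{\pi\kappa\delta^2L}{2d^2}+O\Big(\frac{\delta^2}{d^2}+\frac{\delta^2s}{d^3}+\frac{\delta^2L}d\Big)=\frac{\pi\kappa\delta^2L}{2d^2}+O(\delta).$$
Sum over the disks and add the exterior energy. Formulas (2.4) and (6.2) give (6.4). $\square$

## 7. The lower bound

We return to the minimizer $\Phi$ of Proposition 5.1, with zeros $a,b$, and estimate the three terms in Lemma 3.1.

**Lemma 7.1.** We have
$$F_\delta(\Phi';\Omega)\ge n(\pi L+Q)+W_+(a)-C\delta,$$
and the analogous bound holds for $\Phi''$, with $m$ and $W_-(b)$.

*Proof.* We may assume that all the zeros converge. Fix a small $r_0$ so that the disks $B_i=B(a_i,r_0)$ are disjoint and lie in a compact subset of $\Omega$, and so that $\varrho\ge c$ on the annuli $A_i=B_i\setminus B(a_i,r_0/2)$. Write $\omega=\omega_u$. On $\Omega_*$,
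$$\Phi'=(|u^\flat|u_ae^{i\omega},v^\sharp).$$

*Outside the disks.* There $|j_a|\le C$, so
$$\tfrac12|\nabla u^\flat|^2\ge\tfrac12|j_a|^2+j_a\cdot\nabla\omega-C|p|(1+|\nabla\omega|).$$
The last term has integral $O(\delta)$, by (b) and (c). The middle term integrates to boundary terms on the circles $\partial B_i$, which are $O(\delta)$ by (5.1). Thus
$$F_\delta\big(\Phi';\Omega\setminus\textstyle\bigcup B_i\big)\ge\displaystyle\frac12\int_{\Omega\setminus\bigcup B_i}|j_a|^2-C\delta.\tag{7.1}$$

*Inside $B_i$.* Let $\zeta$ be a cutoff equal to $1$ on $B(a_i,r_0/2)$ and to $0$ on $\partial B_i$. On $A_i$, multiply $1-|u^\flat|$, $v^\sharp-1$ and $\omega$ by $\zeta$. By (5.1), the energy density on $A_i$ is $\frac12|j_a|^2+O(\delta)$ both before and after this change.

Write the modified map as $(we^{iH_i},\tilde V)$. Then $(w,\tilde V)=(e^{i\theta_i},1)$ on $\partial B_i$. By (2.2),
$$F_\delta(w,\tilde V;B_i)\ge\pi\ln(r_0/\delta)+Q.$$

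We check the hypothesis of Lemma 6.1 with $h=\zeta\omega$. We have $0\le1-|w|^2\le|p|$. Outside $B(a_i,K_0\delta)$,
$$j(w)-\nabla\theta_i-\nabla h=-(1-|w|^2)(\nabla\theta_i+\nabla h).$$
This has $L^1$ norm $O(\delta)$, by (b) and (c). Inside that disk the left side is $O(1/|x-a_i|)$, which again contributes $O(\delta)$. Therefore
$$F_\delta(\Phi';B_i)\ge\pi\ln(r_0/\delta)+Q+\frac12\int_{B_i}|\nabla H_i|^2-C\delta.$$
Add these inequalities to (7.1) and use (2.4). $\square$

**Lemma 7.2.** With the sum taken over all $n+m$ zeros,
$$\mathcal R(\Phi;\Omega)\ge\sum_z\frac{\delta^2}{d_z^2}\Big(\pi\kappa\ln\frac{d_z}\delta-C\Big)-C\delta.$$

*Proof.* Terms with $d_z$ bounded below are $O(\delta^2L)$ and may be ignored. For the zeros with $d_z\to0$, the annuli $A_z=\{K\delta<|x-z|<d_z/4\}$ are disjoint. By symmetry it suffices to treat $z=a_i$.

Put $d=d_z$, $r=|x-a_i|$, $D=B(a_i,d/2)$ and $\omega=\omega_v$. Throughout $D$, including the core of $u$, we have $\varrho=r$, $|v|\ge1/2$ and $|j_b|\le C/d$. Since $\operatorname{div}j(v)=\operatorname{div}j_b=0$,
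$$\operatorname{div}(|v|^2\nabla\omega)=\operatorname{div}(qj_b)\quad\text{in }D.$$
By (5.1), $|\omega|\le C\delta/d$ for $d/4\le r\le d/2$. Caccioppoli's inequality therefore gives
$$\int_{B(a_i,d/4)}|\nabla\omega|^2\le\frac C{d^2}\int_{d/4<r<d/2}\omega^2+\frac C{d^2}\int_Dq^2\le\frac{C\delta^2}{d^2}.$$

Where $q<0$, we have $|\nabla v^\flat|=|j_b+\nabla\omega|$. Keep only the corresponding term of $\mathcal R$. Since $-q\le q^-\le|q|$ and $\|q\|_2\le C\delta$,
$$\mathcal R(\Phi;A_z)\ge\frac12\int_{A_z}(-q)|j_b|^2-\int_{A_z}|q||j_b||\nabla\omega|\ge\frac12\int_{A_z}(-q)|j_b|^2-\frac{C\delta^2}{d^2}.$$

On $A_z$ we have $|j_a|^2=r^{-2}+O(r^{-1})$. So (5.2) gives
$$-q=\frac{\kappa\delta^2}{r^2}+O\Big(\frac{\delta^3}{r^3}+\frac{\delta^2}{rd}\Big).$$
Multiplying by (6.1) and integrating, we obtain
$$\frac12\int_{A_z}(-q)|j_b|^2=\frac{\pi\kappa\delta^2}{d^2}\ln\frac d\delta+O\Big(\frac{\delta^2}{d^2}+\frac{\delta^2}d\ln\frac d\delta\Big).$$
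The last error term is $O(\delta)$, because $\ln t\le t$. $\square$

## 8. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Proposition 5.1(a) gives the number of zeros and the lower bound on $\max(|\psi_+|,|\psi_-|)$. Lemmas 3.1, 7.1 and 7.2 give
$$F_\delta(\Phi)\ge(n+m)(\pi L+Q)+W_+(a)+W_-(b)+\sum_z\frac{\delta^2}{d_z^2}\Big(\pi\kappa\ln\frac{d_z}\delta-C\Big)-C\delta.\tag{8.1}$$
By Proposition 6.2, the sum in (8.1) is at most $C\delta\sqrt L$.

Put $t_z=d_z/\delta$, which tends to infinity by Proposition 5.1(a). Each summand is then at least $\frac12\pi\kappa\,t_z^{-2}\ln t_z>0$. The function $t^{-2}\ln t$ decreases for $t\ge2$. So if some $d_z\le\sqrt\delta$, the sum is at least $\frac14\pi\kappa\delta L$, a contradiction for small $\delta$.

Thus all $d_z>\sqrt\delta$, which gives $\ln(d_z/\delta)\ge L/2$ and $\delta^2/d_z^2\le\delta$. Now (8.1), (6.2) and (6.4) yield
$$2\mathcal W_\varepsilon(a,b)-C\delta\le F_\delta(\Phi)-(n+m)(\pi L+Q)\le2\min\mathcal W_\varepsilon+C\delta.$$
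Together with (2.2), this proves (1.1) and (1.2). By (1.2) and (6.3),
$$\delta^2L\sum_{i,j}|a_i-b_j|^{-2}\le C\delta\sqrt L,$$
which is (1.3). $\square$

**Proof of Theorem 3.** Put $\ell=\ell_\varepsilon$ and $d=|a-b|$. By (K5),
$$\mathcal W_\varepsilon(a,b)=-\frac\pi2\ln(1-|a|^2)-\frac\pi2\ln(1-|b|^2)+\frac{\pi\ell^4}{4d^2}.$$
By (6.3), any pair with $\mathcal W_\varepsilon(a,b)\le\min\mathcal W_\varepsilon+C\varepsilon$ satisfies $|a|^2+|b|^2\le C\ell^2$. For pairs of this size,
$$\mathcal W_\varepsilon(a,b)=\frac\pi2\ell^2+\frac\pi4\Big[|a+b|^2+\Big(d-\frac{\ell^2}d\Big)^2\Big]+O(\ell^4),$$
and $\ell^4=o(\varepsilon)$. Hence $\min\mathcal W_\varepsilon=\frac\pi2\ell^2+o(\varepsilon)$, and (1.1) gives the energy expansion.

By (1.2), the bracket is $O(\varepsilon)$ at the zeros of a minimizer. Since $|d-\ell|\le|d-\ell^2/d|$, both estimates on the zeros follow. $\square$

## References

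1. S. Alama, L. Bronsard, *Fractional degree vortices for a spinor Ginzburg–Landau model*, Commun. Contemp. Math. 8 (2006).
2. S. Alama, L. Bronsard, P. Mironescu, *On the structure of fractional degree vortices in a spinor Ginzburg–Landau model*, J. Funct. Anal. 256 (2009).
3. S. Alama, L. Bronsard, P. Mironescu, *On compound vortices in a two-component Ginzburg–Landau functional*, arXiv:1211.5657.
4. S. Alama, Q. Gao, *Stability of symmetric vortices for two-component Ginzburg–Landau systems*, arXiv:1308.1064.
5. P. Bauman, N. Carlson, D. Phillips, *On the zeros of solutions to Ginzburg–Landau type systems*, SIAM J. Math. Anal. 24 (1993).
6. F. Bethuel, H. Brezis, F. Hélein, *Asymptotics for the minimization of a Ginzburg–Landau functional*, Calc. Var. Partial Differential Equations 1 (1993).
7. F. Bethuel, H. Brezis, F. Hélein, *Ginzburg–Landau Vortices*, Birkhäuser, 1994.
8. H.-G. Chen, Y. Liu, J. Wei, W. Yang, *On Brezis' open problem 2.2*, arXiv:2608.15957.
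9. M. del Pino, P. Felmer, *On the basic concentration estimate for the Ginzburg–Landau equation*, Differential Integral Equations 11 (1998).
10. L. Duan, J. Yang, *On the non-degeneracy of radial vortex solutions for a coupled Ginzburg–Landau system*, arXiv:1905.00347.
11. M. Eto, K. Kasamatsu, M. Nitta, H. Takeuchi, M. Tsubota, *Interaction of half-quantized vortices in two-component Bose–Einstein condensates*, arXiv:1103.6144.
12. R. Ignat, L. Nguyen, *Global minimality of the degree-one Ginzburg–Landau vortex solution in the unit ball in dimensions $n\ge2$*, arXiv:2609.35398.
13. Y. Liu, L. Zhao, *Stable solutions of the Ginzburg–Landau equation*, arXiv:2612.09577.
14. M. Struwe, *On the asymptotic behavior of minimizers of the Ginzburg–Landau model in 2 dimensions*, Differential Integral Equations 7 (1994); erratum, 8 (1995).
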